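\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\R}{{\mathbb R}}
\newcommand{\vare}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\mcI}{{\mathcal I}}
\newcommand{\mcJ}{{\mathcal J}}
\newcommand{\mcL}{{\mathcal L}}

\begin{document}

\title{Smooth thin homotopy of paths via a~fractional variation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that two $C^r$ paths ($1\leq r\leq\infty$) with the same parallel
transport for all connections are joined by a $C^r$ homotopy of rank at most
one, which stays in the union of their images. This was known for $r=1$.
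The case $r=\infty$ shows that holonomy separates the elements of the thin
fundamental group of Caetano and Picken, and that the signature determines a
smooth path up to translation and smooth thin homotopy. We also show that the
reduced path of a $C^r$ path has a $C^r$ parametrization.
\end{abstract}

\maketitle

\section{Introduction}

Chen~\cite{Ch} showed that a piecewise regular path in $\R^d$ is determined by
the sequence of its iterated integrals (its \emph{signature}) up to
translation, reparametrization, and finitely many retracings. There are
analogous results for the holonomy of connections along piecewise analytic
loops~\cite{AL} and piecewise immersed loops (see~\cite{Sp} and~\cite{ABP}).
A general smooth path can retrace itself infinitely often, and
Barrett~\cite{Ba} and Caetano and Picken~\cite{CP} worked instead with
homotopies that sweep out no area. In~\cite{CP} it is proved that parallel
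transport is invariant under $C^\infty$ homotopies of rank at most one. The
resulting thin fundamental group, and the corresponding groupoid, are now the
usual domains of holonomy and parallel transport; see e.g.~\cite{SW,BH}. The
converse question, whether smooth paths with the same parallel transport are
joined by such a homotopy, is not settled in~\cite{CP}.
\par
The converse is known in low regularity. Hambly and Lyons~\cite{HL} proved that
a rectifiable path has trivial signature exactly when it is tree-like; this was
extended to rough paths in~\cite{BGLY}. Tlas~\cite{Tl} proved that $C^1$ paths
with the same parallel transport are joined by a $C^1$ homotopy of rank at most
one (see~\cite[Section~2]{BL} for a recent account of the $C^1$ theory).
The corresponding statement for groups of smooth loops is sometimes presented
as a consequence of his theorem; see~\cite[Remark~4]{Me}. However, that theorem
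provides only a $C^1$ homotopy, even for $C^\infty$ paths, and we know of no
earlier proof that gives a $C^2$ one.
\par
All our homotopies keep the endpoints fixed. A $C^1$ homotopy is \emph{thin} if
its differential has rank at most one at every point. By $f*\bar g$ we mean the
path $f$ followed by the reverse of $g$. A loop $f$ is \emph{tree-like} if
$f=\vp\circ p$, where $p$ is a loop in a uniquely arcwise connected metric
space and $\vp$ is continuous. For finite $r$, let $\|u\|_r$ be the largest
supremum norm of a partial derivative of $u$ of order $1,\dots,r$. Our first
theorem answers the question in every class $C^r$, with no loss of derivatives.

\begin{theorem}\label{mainthm}
Let $r\in\{1,2,\dots,\infty\}$, let $M$ be a smooth manifold, and let $P\to M$
be a principal bundle with a non-trivial connected semisimple structure group.
For $C^r$ paths $f,g:[0,1]\to M$ with $f(0)=g(0)$ and $f(1)=g(1)$, the
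conditions below are equivalent.
\begin{enumerate}
\item $f$ and $g$ are joined by a $C^r$ homotopy with values in
$f([0,1])\cup g([0,1])$.
\item $f$ and $g$ are joined by a thin $C^r$ homotopy.
\item $f$ and $g$ have the same parallel transport for every smooth connection
on~$P$.
\item $f*\bar g$ is tree-like.
\end{enumerate}
If $M=\R^d$, they hold exactly when $f$ and $g$ have the same signature. If
moreover $r<\infty$, the homotopy $H$ in \textup{(i)} can be chosen with
$\|H\|_r\leq C(r,d)(\|f\|_r+\|g\|_r)$.
\end{theorem}

Among the rectifiable paths with the same initial point and signature as a
given rectifiable path $f$ there is a shortest one, which is unique when
parametrized by $[0,1]$ with constant speed~\cite{HL}. It is called the
\emph{reduced path} of $f$, and we denote it by $f^*$. Even for smooth $f$ it
can have infinitely many corners. Call two paths \emph{Lebesgue equivalent} if
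they differ by an increasing homeomorphism of $[0,1]$.

\begin{theorem}\label{redthm}
Let $r\in\{1,2,\dots,\infty\}$. For a rectifiable path $f:[0,1]\to\R^d$, the
conditions below are equivalent.
\begin{enumerate}
\item $f$ has the same signature as some $C^r$ path.
\item $f^*$ is Lebesgue equivalent to a $C^r$ path.
\end{enumerate}
\end{theorem}

Thus each thin $C^r$ homotopy class contains a parametrization of its reduced
path.
\par
The new part of Theorem~\ref{mainthm} is (iv)$\implies$(i). We start from the
idea used by Duda~\cite{Du} to characterize paths with a twice differentiable
parametrization, which goes back to Laczkovich and Preiss~\cite{LP} and
Lebedev~\cite{Le} for real functions: a fractional variation of the arc length
measures the time that a path needs in order to stop at all points of a closed
set, and a homeomorphism of Zahorski type produces the stops. We cut a $C^r$
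path into nearly straight arcs whose lengths satisfy $\sum\ell_J^{1/k}<\infty$
for all finite $k\leq r$, and we show that the stops at their ends can be
introduced through a $C^r$ homotopy. For $r=2$, partitions adapted to the
curvature were used by Duda and Zaj\'\i\v{c}ek~\cite{DZ}. Our arcs resemble the
bounded curves of Yomdin's theory~\cite{Yo,Bu}. We find them by a stopping
argument of Calder\'on--Zygmund type; for related estimates see~\cite{GG}.
\par
It would be natural to let a tree-like loop stop at every branch point and then
to shrink the tree. For finite $r\geq2$ this can take infinite time
(Example~\ref{comb}). Instead, we interpolate bilinearly the height of the
point where the branches leading to $p(t)$ and $p(s)$ separate
(Lemma~\ref{squarelem}). The mixed differences of this height are controlled by
the shorter of the two arcs involved, and so no further stops are needed.

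\section{Preliminaries}

We fix $r\in\{1,2,\dots,\infty\}$; the letters $k,l,m,n$ stand for finite
integers. Intervals are compact and non-degenerate, $|I|$ is the length of $I$,
and $\|u\|_I=\sup_I|u|$. If $D\subset[a,b]$ is closed and contains $a$ and $b$,
the closures of the components of $[a,b]\setminus D$ are called
\emph{contiguous} to $D$. A set is \emph{null} if its one-dimensional Hausdorff
measure is zero, and $\lambda$ is Lebesgue measure. The length of a path $f$ on
$[0,t]$ is $v_f(t)$. Constants $C$, $C_k$ may change from line to line. They
may depend on the order of the derivative being estimated, but never on the
intervals involved.
\par
A countable family of non-negative numbers \emph{tends to zero} if for each
$\vare>0$ only finitely many of them exceed $\vare$. We will often use the
following consequence of uniform convergence.
\begin{itemize}
\item[$(*)$] If no two functions of a countable family of continuous functions
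are non-zero at the same point, and their supremum norms tend to zero, then
their sum is continuous.
\end{itemize}
\par
Fix a $C^\infty$ function $\eta:\R\to[0,1]$ which is $0$ on $(-\infty,0]$,
strictly increasing on $[0,1]$, and $1$ on $[1,\infty)$. Given
$S\subset\R^d$, write $f\sim g$ if $f$ and $g$ are joined by a $C^r$ homotopy
$H(s,t)$ with values in $S$, where $s$ is the parameter of the deformation.
This relation is transitive (replace $s$ by $\eta(s)$ before concatenating).
Linear interpolation of the argument shows that $f\sim f\circ\theta$ for every
$C^r$ path $f$ in $S$ and every smooth $\theta:[0,1]\to[0,1]$ fixing $0$
and~$1$.
\par
Suppose that $f$ and $g$ are constant on $[0,\vare]$ and on $[1-\vare,1]$. Take
a smooth non-decreasing $\chi$ which is $0$ near $0$, $1$ near $1$, and the
identity on $[\vare,1-\vare]$. If $H$ joins $f$ and $g$, then so does
\begin{equation}\label{sit}
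H(\chi(s),\chi(t)).
\end{equation}
This homotopy is constant near $t=0$ and near $t=1$, and independent of $s$
near $s=0$ and near $s=1$. In particular, for such paths condition~(ii) of
Theorem~\ref{mainthm} with $r=\infty$ is precisely the relation of~\cite{CP}.
\par
Besides the existence and uniqueness of $f^*$, we use the following known
results. Part~(a) is the main theorem of~\cite{Tl}. Part~(b) is
from~\cite{HL}; see~\cite{BGLY} for its formulation by means of a
factorization.

\begin{theorem}\label{known}
Let $f,g$ be paths with $f(0)=g(0)$ and $f(1)=g(1)$.
\begin{itemize}
\item[(a)] Let $P\to M$ be as in Theorem~\ref{mainthm}, and let $f,g$ be $C^1$
paths in $M$ whose derivatives vanish at $0$ and $1$. They have the same
parallel transport for all smooth connections on $P$ if and only if $f*\bar g$
is tree-like, and if and only if they are joined by a thin $C^1$ homotopy whose
normal derivative vanishes on the sides of the square.
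\item[(b)] Rectifiable paths $f,g$ in $\R^d$ have the same signature if and
only if $f*\bar g$ is tree-like.
\end{itemize}
\end{theorem}

An \emph{$\R$-tree} is a metric space $(T,\varrho)$ in which any two points
$x,y$ are joined by a unique arc $[x,y]$, and this arc is a geodesic.
Equivalently, it is a geodesic space satisfying the four-point condition;
see~\cite{Chi}. Once a root $o\in T$ is chosen, we call $|x|=\varrho(o,x)$ the
\emph{height} of $x$, write $x\preceq y$ if $x\in[o,y]$, and define $x\wedge y$
by $[o,x]\cap[o,y]=[o,x\wedge y]$. The map $z\mapsto x\wedge z$ is
$1$-Lipschitz. If $x\preceq y$ and $x'\preceq y'$, then
\begin{equation}\label{meet}
x\wedge x'\preceq y\wedge y'\quad\text{and}\quad
|x\wedge x'|=\min(|x|,|x'|,|y\wedge y'|).
\end{equation}
A \emph{lift} of a rectifiable path $f:[0,1]\to\R^d$ consists of an $\R$-tree
$T$, a $1$-Lipschitz map $\vp:T\to\R^d$, and a path $p:[0,1]\to T$ such that
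$f=\vp\circ p$ and
\begin{equation}\label{lift}
\varrho(p(s),p(t))\leq|v_f(s)-v_f(t)|\quad\text{for all }s,t\in[0,1].
\end{equation}
We take $o=p(0)$ as the root. If $f$ is injective on an interval $J$, then $p$
maps $J$ homeomorphically onto a geodesic; since $\vp$ does not increase
length, equality holds in~\eqref{lift} for $s,t\in J$. If $f$ is $C^1$, then
$v_f(\{f'=0\})$ is null, and hence so is $p(\{f'=0\})$.
\par
The next lemma is standard. It also shows that for rectifiable loops it does
not matter which kind of tree is used in the definition of a tree-like loop.

\begin{lemma}\label{treelem}
Every rectifiable tree-like loop $f$ in $\R^d$ has a lift with $p(1)=p(0)$ and
$\vp(T)=f([0,1])$.
\end{lemma}

\begin{proof}
Let $f=\vp_0\circ p_0$ be as in the definition. The set $p_0([s,t])$ is arcwise
connected, and so it contains the arc from $p_0(s)$ to $p_0(t)$. Applying this
repeatedly, we see that finitely many points taken in order along that arc are
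visited by $p_0|_{[s,t]}$ in the same order. For $x,y\in p_0([0,1])$ let
$\varrho(x,y)$ be the length of $\vp_0$ along the arc from $x$ to $y$. Then
$p_0$ satisfies~\eqref{lift}, and $|\vp_0(x)-\vp_0(y)|\leq\varrho(x,y)$. Any
finite set spans a finite tree, on which $\varrho$ is given by non-negative
edge lengths. Thus $\varrho$ is a pseudometric satisfying the four-point
condition. In the metric quotient $T$ the arcs become geodesics, so $T$ is an
$\R$-tree, and $\vp_0$, $p_0$ induce the required maps.
\end{proof}

Differentiability at the points where a path stops will always come from the
following fact.

\begin{lemma}\label{gluelem}
Let $D\subset[a,b]$ be closed, and let $u:[a,b]\to\R^d$ be continuous with
$u(D)$ null.
\begin{itemize}
\item[(a)] If $w:[a,b]\to\R^d$ is continuous, $w=0$ on $D$, and $u'=w$ outside
$D$, then $u'=w$ on $[a,b]$.
\item[(b)] Let $a,b\in D$, and let $u$ be $C^r$ on each interval $J$ contiguous
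to $D$. Suppose that for $1\leq k\leq r$ the derivative $(u|_J)^{(k)}$ vanishes
at the ends of $J$, and that the numbers $\|(u|_J)^{(k)}\|_J$ tend to zero.
Then $u$ is $C^r$, and $u^{(k)}=0$ on $D$ for $1\leq k\leq r$.
\end{itemize}
\end{lemma}

\begin{proof}
We may take $d=1$. If $x\in D$ and $Q$ is the interval with ends $x,y$, then
\[
|u(y)-u(x)|\leq\lambda(u(Q))=\lambda(u(Q\setminus D))\leq\int_Q|w|=o(|y-x|)
\]
as $y\to x$. This proves~(a). In~(b), extend $u^{(k)}$ by zero on $D$ to a
function $w_k$. It is continuous by~$(*)$, and (a) applies to the pairs
$(u,w_1)$, $(w_1,w_2)$, and so on.
\end{proof}

Let $f:[0,1]\to\R^d$ be $C^r$. We call a family of intervals \emph{tame} if
there are constants $A_k$ such that, for each member $J$, the path $f$ is
injective on $J$ and
\[
0<\|f'\|_J\leq3\min_J|f'|,\qquad
|J|^{k-1}\|f^{(k)}\|_J\leq A_k\|f'\|_J\quad(1\leq k\leq r).
\]
The subintervals of its members again form a tame family, with constants
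$3A_k$. For $J$ in a tame family, let $\ell_J$ be the length of $f|_J$, and let
$\psi_J:[0,\ell_J]\to J$ be the inverse of the arc length measured from either
end. Then $\psi_J$ is $C^r$ and
\begin{equation}\label{arc}
|\psi_J^{(k)}|\leq C_k|J|\,\ell_J^{-k},\qquad
|(f\circ\psi_J)^{(k)}|\leq C_k\,\ell_J^{1-k}\qquad(1\leq k\leq r),
\end{equation}
where $C_k$ depends only on $k$, $d$ and $A_1,\dots,A_k$. Indeed, after
rescaling to $|J|=\ell_J=1$ we have $1/3\leq|f'|\leq3$ and
$|f^{(k)}|\leq3A_k$, and it remains to differentiate $\psi_J'=\pm1/|f'\circ\psi_J|$.
\par
The following notion describes the parametrizations that we are able to
contract.

\begin{definition}\label{slowdef}
Let $T$ be a rooted $\R$-tree and let $\vp:T\to\R^d$ be $1$-Lipschitz. A
continuous $q:[0,1]\to T$ is \emph{slow} if there is a closed set
$\{0,1\}\subset D\subset[0,1]$ such that $q(D)$ is null and the intervals $J$
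contiguous to $D$ have the following properties.
\begin{itemize}
\item[(a)] $q(J)=[x_J,y_J]$, where $x_J\preceq y_J$ and
$\ell_J:=|y_J|-|x_J|>0$, and
\[
|q(t)|=|x_J|+\ell_J\,\xi_J(t)^2\quad\text{for }t\in J,
\]
where $\xi_J$ is $\eta$ composed with one of the two affine maps of $J$ onto
$[0,1]$.
\item[(b)] Let $c_J(u)$ be the value of $\vp$ at the point of $[x_J,y_J]$ of
height $|x_J|+u$. Then $c_J$ is $C^r$ on $[0,\ell_J]$, and
$|c_J^{(k)}|\leq C_k\,\ell_J^{1-k}$ for $1\leq k\leq r$.
\item[(c)] For each $1\leq k\leq r$, the numbers $\ell_J|J|^{-k}$ tend to zero.
\end{itemize}
\end{definition}

Condition~(c) says that an arc of length $\ell_J$ gets much more time than
$\ell_J^{1/k}$. In particular, the fractional variation $\sum_J\ell_J^{1/k}$ is
finite.

\section{Lemmata}

In the first three lemmata, $f:[0,1]\to\R^d$ is a $C^r$ path. We begin with an
interval on which one derivative of $f$ dominates the higher ones.

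\begin{lemma}\label{domlem}
For each $n\geq1$ there is an integer $N_n\geq1$, depending only on $n$
and~$d$, with the following property. Let $1\leq m\leq n\leq r$, let
$I\subset[0,1]$ be an interval, and suppose that a vector $e\neq0$ satisfies
\begin{equation}\label{dom}
\|f^{(m)}-e\|_I\leq\frac{|e|}{2\sqrt d},\qquad
|I|^{k-m}\|f^{(k)}\|_I\leq|e|\quad(m<k\leq n).
\end{equation}
Then there is a tame family $\mcJ_I=\bigcup_{\nu\geq1}\mcJ_{I,\nu}$ of
non-overlapping subintervals of $I$, covering $I$ up to a finite set, such that
$\card\mcJ_{I,\nu}\leq N_n$, and each $J\in\mcJ_{I,\nu}$ satisfies
\begin{equation}\label{unif}
|J|\leq2^{-\nu}|I|,\qquad
|J|^{k-1}\|f^{(k)}\|_J\leq\|f'\|_J\quad(1\leq k\leq n).
\end{equation}
\end{lemma}

\begin{proof}
Choose an orthonormal basis in which all coordinates of $e$ equal
$|e|/\sqrt d$, and let $u_1,\dots,u_d$ be the coordinates of $f'$. Then
\begin{equation}\label{coord}
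|e|/(2\sqrt d)\leq u_i^{(m-1)}\leq2|e|\quad\text{on }I.
\end{equation}
Let $Y$ consist of the ends of $I$ and, if $m\geq2$, of all zeros of the
functions $u_i$ and $u_i'$ in $I$. By Rolle's theorem, $\card Y\leq2+2dn$. For
$t\in I\setminus Y$ put $\rho=\dist(t,Y)$ and $B=[t-\rho,t+\rho]\subset I$. We
claim that, with $C=C(n,d)\geq1$,
\begin{equation}\label{markov}
\rho^{m-1}|e|\leq C|f'(t)|,\qquad
\rho^{k-1}\|f^{(k)}\|_B\leq C|f'(t)|\quad(1\leq k\leq n).
\end{equation}
\par
For $m=1$ this is immediate from~\eqref{dom}. Let $m\geq2$ and $u=u_i$. Inside
$B$ the function $u$ is monotone and has no zero, so $|u|\leq|u(t)|$ on one of
the two halves of~$B$. For $1\leq j\leq m-1$, the $j$-th difference of $u$ with
step $\rho/j$ on this half equals $(\rho/j)^ju^{(j)}(t_j)$ for some $t_j\in B$.
Hence
\[
\rho^j|u^{(j)}(t_j)|\leq(2j)^j|u(t)|.
\]
Together with~\eqref{coord}, the case $j=m-1$ gives the first inequality
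in~\eqref{markov}, as well as $\rho^{m-1}\|u^{(m-1)}\|_B\leq C|u(t)|$. Put
$t_0=t$. Since
$\|u^{(j)}\|_B\leq|u^{(j)}(t_j)|+2\rho\|u^{(j+1)}\|_B$, downward induction
gives $\rho^j\|u^{(j)}\|_B\leq C|u(t)|$ for $0\leq j\leq m-1$. This
proves~\eqref{markov} for $k\leq m$. For $m<k\leq n$ we have
$\rho^{k-1}\|f^{(k)}\|_B\leq\rho^{m-1}|e|$ by~\eqref{dom}, and the claim
follows.
\par
Now bisect each component of $I\setminus Y$. In a half of length $w$, the
points with $2^{-\nu}w\leq\dist(t,Y)\leq2^{1-\nu}w$ form an interval of length
$2^{-\nu}w$. Cut it into $\lceil2C\rceil$ equal parts, with $C$
from~\eqref{markov}, and let $\mcJ_{I,\nu}$ consist of the parts obtained from
all the halves. Their number is bounded in terms of $n$ and $d$.
\par
If $t\in J\in\mcJ_I$, then $|J|\leq\rho/(2C)$. Thus $J\subset B$, and
\[
|J|^{k-1}\|f^{(k)}\|_J\leq\tfrac12|f'(t)|\quad(2\leq k\leq n).
\]
This gives~\eqref{unif}. The inequality $\|f'\|_J\leq3\min_J|f'|$ follows from
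the case $k=2$ if $m\geq2$, and from~\eqref{dom} if $m=1$. As $u_1$ has no zero
in $J$, the path $f$ is injective there. Finally, for $n<k\leq r$,
\[
|J|^{k-1}\|f^{(k)}\|_J\leq\rho^{m-1}\|f^{(k)}\|_I
\leq C|e|^{-1}\|f^{(k)}\|_I\,|f'(t)|,
\]
and so $\mcJ_I$ is tame.
\end{proof}

Let $Z$ be the closed set of those $t$ for which $f^{(k)}(t)=0$ for all
$1\leq k\leq r$.

\begin{lemma}\label{stoplem}
The set $[0,1]\setminus Z$ is the union of a family $\mcI$ of non-overlapping
intervals, locally finite in $[0,1]\setminus Z$, with the following properties.
Each $I\in\mcI$ satisfies the assumptions of Lemma~\ref{domlem} with some
$n=n(I)$. For each $1\leq k\leq r$ we have $n(I)\geq k$ for all but finitely
many $I$, and the numbers
\[
\delta_k(I):=\Big(\frac{N_{n(I)}}{|I|}\Big)^k
\max_{1\leq j\leq k}|I|^j\|f^{(j)}\|_I
\]
tend to zero. If $r<\infty$, then $n(I)=r$ and
$\delta_k(I)\leq C(r,d)\|f\|_r$ for all $I$.
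\end{lemma}

\begin{proof}
Let $\Lambda=1+2\sqrt d$, and let $\omega_n$ be the modulus of continuity of
$f^{(n)}$. We choose positive integers $n_i$ ($i\geq0$) such that
\[
\vare_i:=\Lambda^{n_i+1}\omega_{n_i}(2^{-i})\to0.
\]
If $r<\infty$, take $n_i=r$. If $r=\infty$, let $n_i$ increase to infinity so
slowly that $\vare_i\to0$ and $N_{n_i}\leq2^i$ for all large $i$.
\par
For a dyadic interval $I=[a,b]\subset[0,1]$ of length $2^{-i}$, write $n=n_i$
and
\[
R=\max\Big(\vare_i|I|^n,\ \max_{1\leq k\leq n}(\Lambda|I|)^k|f^{(k)}(a)|\Big).
\]
Call $I$ \emph{good} if $R>\vare_i|I|^n$. For $1\leq k\leq n$, Taylor's formula
gives
\begin{equation}\label{taylor}
\begin{split}
|I|^k\|f^{(k)}-f^{(k)}(a)\|_I
&\leq\sum_{j=k+1}^n|I|^j|f^{(j)}(a)|+|I|^n\omega_n(|I|)\\
&\leq R\sum_{j=k+1}^{n+1}\Lambda^{-j}\leq\frac{R\Lambda^{-k}}{2\sqrt d},
\end{split}
\end{equation}
and consequently
\begin{equation}\label{taylor2}
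|I|^k\|f^{(k)}\|_I\leq R\Lambda^{1-k}.
\end{equation}
If $I$ is good, then $R=(\Lambda|I|)^m|e|$ with $e=f^{(m)}(a)\neq0$ for some
$m\leq n$, and \eqref{taylor} and~\eqref{taylor2} yield~\eqref{dom}. In
particular, $I\cap Z=\emptyset$.
\par
Let $\mcI$ be the family of maximal good intervals, and put $n(I)=n_i$ when
$|I|=2^{-i}$. If $t\notin Z$, then some $|f^{(k)}|$ is bounded away from zero
near $t$. Hence for large $i$ the one or two dyadic intervals of length
$2^{-i}$ containing $t$ are good, and they cover a neighbourhood of $t$ in
$[0,1]$. So $\mcI$ covers $[0,1]\setminus Z$ and is locally finite there. The
assertions about $n(I)$ hold because there are finitely many dyadic intervals
of each length.
\par
If $I\in\mcI$ has length $2^{-i}$ with $i\geq1$, its parent is not good.
By~\eqref{taylor2} for the parent,
\[
|I|^j\|f^{(j)}\|_I\leq\vare_{i-1}(2|I|)^{n_{i-1}}\quad(1\leq j\leq n_{i-1}).
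\]
For $r<\infty$ we obtain $\delta_k(I)\leq(2N_r)^r\vare_{i-1}$. This tends to
zero and is at most $C(r,d)\|f\|_r$; the latter bound is trivial for $I=[0,1]$.
For $r=\infty$ and large $i$ we have $N_{n(I)}\leq1/|I|$ and $n_{i-1}\geq2k$,
and so $\delta_k(I)\leq4^k\vare_{i-1}$.
\end{proof}

The next lemma is our substitute for Zahorski's lemma. The homeomorphism $h$
need not be differentiable on $Z$.

\begin{lemma}\label{slowlem}
Let $(T,\vp,p)$ be a lift of $f$. There is an increasing homeomorphism $h$ of
$[0,1]$ such that $p\circ h$ is slow and
\[
H(s,t)=f\big((1-s)t+sh(t)\big)
\]
is $C^r$ on $[0,1]^2$.
\end{lemma}

\begin{proof}
Take $\mcI$ from Lemma~\ref{stoplem}, and $\mcJ_I$ from Lemma~\ref{domlem}. The
family $\bigcup_I\mcJ_I$ is tame, because for a given $k$ the
bound~\eqref{unif} applies to all but finitely many $I$, and each $\mcJ_I$ is
tame. Each member is mapped by $p$ homeomorphically onto some $[y,y']$. Cut it
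at the preimage of $y\wedge y'$ if that is an interior point. From
$\mcJ_{I,\nu}$ we get in this way a family $\mcL_{I,\nu}$ of at most $2N$
intervals, where $N=N_{n(I)}$. The union $\mcL$ of these families is tame, and
each $L\in\mcL$ is mapped onto some $[x,y]$ with $x\preceq y$. We measure the
arc length on $L$ from the end mapped to $x$.
\par
To $L\in\mcL_{I,\nu}$ we allot the time
\[
\tau_L=\frac{|I|}{\nu^2W_I},\quad\text{where}\quad
W_I=\sum_{j\geq1}j^{-2}\card\mcL_{I,j}\leq4N.
\]
The times allotted within $I$ add up to $|I|$. Let $\kappa(t)=\int_0^tw$, where
$w=\tau_L/|L|$ inside each $L\in\mcL$ and $w=1$ elsewhere. Then $\kappa$ is an
increasing homeomorphism of $[0,1]$ which fixes the points of $Z$ and maps each
$I\in\mcI$ onto itself. Let $D$ be what remains of $[0,1]$ after removing the
open intervals with the same ends as the intervals $\kappa(L)$. Put
$h=\kappa^{-1}$ on $D$, and
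\[
h(t)=\psi_L\big(\ell_L\,\xi_J(t)^2\big)\quad\text{for }t\in J=\kappa(L),
\]
where $\xi_J$ is as in Definition~\ref{slowdef} and vanishes at
$\kappa(\psi_L(0))$. Then $h$ maps $J$ increasingly onto $L$. So $h$ is an
increasing bijection of $[0,1]$, and hence a homeomorphism.
\par
Let $q=p\circ h$. As $h(D)\setminus Z$ is countable and $p(Z)$ is null, $q(D)$
is null. Conditions (a) and~(b) of Definition~\ref{slowdef} hold with
$\ell_J=\ell_L$ and $c_J=f\circ\psi_L$, by the construction and~\eqref{arc}.
For $L\in\mcL_{I,\nu}$ we have $\ell_L\leq2^{-\nu}|I|\,\|f'\|_I$ and
$|J|^{-1}\leq4N\nu^2/|I|$. Thus
\begin{equation}\label{time}
\ell_J|J|^{-k}\leq4^k\nu^{2k}2^{-\nu}\delta_k(I)\quad(1\leq k\leq r).
\end{equation}
Since each $\mcL_{I,\nu}$ is finite, this gives~(c). Therefore $q$ is slow.
\par
The derivatives of $h|_J$ vanish at the ends of $J$, and by~\eqref{arc},
\[
\|(h|_J)^{(k)}\|_J\leq C_k|L|\,|J|^{-k}
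\leq C_k\,\nu^{2k}2^{-\nu}\,|I|\,(N/|I|)^k\quad(1\leq k\leq r).
\]
By Lemma~\ref{gluelem}(b), $h$ is $C^r$ on each $I\in\mcI$, with derivatives
vanishing at the ends of~$I$. By local finiteness, $h$ is $C^r$ on
$[0,1]\setminus Z$. The function $\theta(s,t)=(1-s)t+sh(t)$ maps
$[0,1]\times I$ into $I$, and its partial derivatives of order $k\geq1$ are
bounded there by $C_k|I|(N/|I|)^k$. The chain rule now gives
\begin{equation}\label{Hbound}
|\partial_t^k\partial_s^lH|\leq C\,\delta_{k+l}(I)
\quad\text{on }[0,1]\times I\quad(1\leq k+l\leq r).
\end{equation}
\par
Let $H_{00}=H$. For $1\leq k+l\leq r$, let $H_{kl}=\partial_t^k\partial_s^lH$
when $t\notin Z$, and $H_{kl}=0$ when $t\in Z$. These functions are continuous
by~\eqref{Hbound}, because the numbers $\delta_{k+l}(I)$ tend to zero and each
$I$ is a compact set missing $Z$. Let $k+l<r$. For $t\in Z$ we have
$H(s,t)=f(t)$, and so $\partial_sH_{kl}=H_{k,l+1}$ everywhere. For fixed $s$,
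the set $H_{kl}(s,Z)$ is contained in $f(Z)\cup\{0\}$, which is null. Thus
Lemma~\ref{gluelem}(a) gives $\partial_tH_{kl}=H_{k+1,l}$ everywhere, and $H$
is $C^r$.
\end{proof}

We come to the main step, a smooth replacement for the map
$(t,s)\mapsto\vp(q(t)\wedge q(s))$.

\begin{lemma}\label{squarelem}
Let $q:[0,1]\to T$ be slow. There is a $C^r$ map $F:[0,1]^2\to\R^d$ with values
in $\vp(T)$ such that $F(t,t)=\vp(q(t))$ for all $t$, and $F(t,s)=\vp(o)$
whenever $q(t)=o$ or $q(s)=o$.
\end{lemma}

\begin{proof}
Let $D$ be as in Definition~\ref{slowdef}. By a \emph{piece} we mean either an
interval contiguous to $D$, or a singleton $J=\{t\}$ with $t\in D$. For a
singleton put $x_J=y_J=q(t)$, $\ell_J=0$, $\xi_J=0$, and $c_J(0)=\vp(q(t))$.
For pieces $J,L$ and $(t,s)\in J\times L$, write $\xi=\xi_J(t)$,
$\zeta=\xi_L(s)$, and
\[
\begin{split}
\Theta={}&(1-\xi)(1-\zeta)\,|x_J\wedge x_L|+(1-\xi)\zeta\,|x_J\wedge y_L|\\
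&+\xi(1-\zeta)\,|y_J\wedge x_L|+\xi\zeta\,|y_J\wedge y_L|.
\end{split}
\]
Let $z$ be the point of $[o,y_J\wedge y_L]$ of height $\Theta$, and define
$F(t,s)=\vp(z)$. If $t$ is an end of $J$, then by~\eqref{meet} the pieces $J$
and $\{t\}$ give the same $z$, and similarly for~$s$. So $F$ is well defined
and symmetric. If $q(t)=o$, then $t\in D$ and $z=o$.
\par
Put
\[
\mu=|y_J\wedge y_L|,\qquad a=(\mu-|x_J|)_+\leq\ell_J,\qquad
b=(\mu-|x_L|)_+\leq\ell_L.
\]
By~\eqref{meet}, the four heights in the definition of $\Theta$ are
$\mu-\max(a,b)$, $\mu-a$, $\mu-b$, and~$\mu$. If $a\geq b$, then
$\Theta=\mu-a+\xi(a-b+b\zeta)$, and hence
\begin{equation}\label{cell}
F(t,s)=\vp(x_J\wedge x_L)-c_J(0)+c_J\big(\xi_J(t)\,(a-b+b\,\xi_L(s))\big).
\end{equation}
Indeed, if $a>0$, then $\mu-a=|x_J|$, $x_J\wedge x_L=x_J$, and
$z\in[x_J,y_J]$; if $a=0$, then $z=x_J\wedge x_L$. For $a\leq b$ the symmetric
formula holds. When $J=L$ we have $a=b=\ell_J$, and so
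$F(t,t)=c_J(\ell_J\xi_J(t)^2)=\vp(q(t))$. It remains to prove that $F$
is~$C^r$.
\par
For $k+l\leq r$ define $F_{kl}$ on $J\times L$ as
$\partial_t^k\partial_s^l(F|_{J\times L})$, where differentiation in a variable
ranging over a singleton gives zero. The derivatives of $\xi_J$ vanish at the
ends of~$J$. Hence these definitions agree on overlaps, and $F_{kl}(t,s)=0$ if
$k\geq1$ and $t\in D$, or if $l\geq1$ and $s\in D$. We claim that on
$J\times L$,
\begin{equation}\label{Fbound}
|F_{kl}|\leq Ca\,|J|^{-k}|L|^{-l}\ \text{ if }k\geq1,\qquad
|F_{kl}|\leq Cb\,|J|^{-k}|L|^{-l}\ \text{ if }l\geq1.
\end{equation}
Here a singleton is allowed only if the corresponding exponent is zero, and its
factor is then omitted. By symmetry we may assume that $a\geq b$, and also that
$a>0$. Let $u$ be the argument of $c_J$ in the last term of~\eqref{cell}. Then
$|\partial_t^{k'}\partial_s^{l'}u|\leq Ca|J|^{-k'}|L|^{-l'}$, and $a$ can be
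replaced by $b$ if $l'\geq1$. By the chain rule, $F_{kl}$ is a sum of terms of
the form $c_J^{(j)}(u)$ times a product of $j\geq1$ derivatives of $u$ whose
orders add up to $(k,l)$. Since $|c_J^{(j)}|\leq C\ell_J^{1-j}$ and
$b\leq a\leq\ell_J$, we get~\eqref{Fbound}.
\par
Next we show that $F_{kl}$ is continuous on $[0,1]^2$ if $n=k+l\geq1$. Suppose
first that $k,l\geq1$. If $J,L$ are contiguous to $D$, then~\eqref{Fbound}
gives
\begin{equation}\label{mixed}
|F_{kl}|\leq C\,\frac{\min(\ell_J,\ell_L)}{|J|^k|L|^l}
\leq C\Big(\frac{\ell_J}{|J|^n}\Big)^{k/n}
\Big(\frac{\ell_L}{|L|^n}\Big)^{l/n}\quad\text{on }J\times L.
\end{equation}
By Definition~\ref{slowdef}(c), these bounds, indexed by the pairs $(J,L)$,
tend to zero. As $F_{kl}$ vanishes outside the interiors of the rectangles
$J\times L$, it is continuous by~$(*)$.
\par
Now let $k\geq1$ and $l=0$; the remaining case is symmetric. The function
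$F_{k0}$ vanishes for $t\in D$, and is bounded by $C\ell_J|J|^{-k}$ on
$J\times[0,1]$ for each $J$ contiguous to~$D$. By~$(*)$ it suffices to prove
continuity on one such strip. Fix $J$ and put
\[
\alpha(s)=\big(|y_J\wedge q(s)|-|x_J|\big)_+,\qquad
\Gamma(t,u)=\partial_t^k\big[c_J(u\,\xi_J(t))\big]
\]
for $s\in[0,1]$, $t\in J$, and $u\in[0,\ell_J]$. Both functions are continuous,
$\Gamma(t,0)=0$, and $\Gamma$ is Lipschitz if $k<r$. Formula~\eqref{cell} with
$L=\{s\}$ shows that for $t\in J$ and $s\in D$,
\begin{equation}\label{onD}
\begin{split}
F(t,s)&=\vp(x_J\wedge q(s))-c_J(0)+c_J(\alpha(s)\,\xi_J(t)),\\
F_{k0}(t,s)&=\Gamma(t,\alpha(s)).
\end{split}
\end{equation}
So the difference $E(t,s)=F_{k0}(t,s)-\Gamma(t,\alpha(s))$ vanishes for
$s\in D$, and it is continuous on $J\times L$ for each $L$ contiguous to $D$.
For $s\in L$ we have $a-\ell_L\leq\alpha(s)\leq a$. If $a\geq b$, then
by~\eqref{cell}, $F_{k0}(t,s)=\Gamma(t,u)$ for some $u\in[a-b,a]$, and thus
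$|u-\alpha(s)|\leq\ell_L$. If $a<b$, then $\alpha(s)\leq\ell_L$, and
$|F_{k0}(t,s)|\leq C\ell_L|J|^{-k}$ by~\eqref{Fbound}. In both cases
\[
\sup_{J\times L}|E|\leq\omega(\ell_L)+C\ell_L|J|^{-k},
\]
where $\omega$ is the modulus of continuity of $\Gamma$. The numbers $\ell_L$
tend to zero, so $E$ is continuous by~$(*)$. Hence $F_{k0}$ is continuous.
\par
Finally, fix $t\in[0,1]$. For $s\in D$, the value $F(t,s)$ is a Lipschitz
function of $q(s)$: this follows from~\eqref{onD} if $t\notin D$, and from
$F(t,s)=\vp(q(t)\wedge q(s))$ if $t\in D$. Therefore $F(t,D)$ is null, and the
restriction of $F(t,\cdot)$ to $D$ is continuous. On each contiguous interval
$L$ the function $F(t,\cdot)$ is continuous, with oscillation at most $C\ell_L$
by~\eqref{Fbound}. Thus $F(t,\cdot)$ is continuous on $[0,1]$. If
$1\leq k+l<r$, the set $F_{kl}(t,D)$ is null as well. Indeed, it is $\{0\}$ if
$l\geq1$ or $t\in D$, and otherwise it is a Lipschitz image of $q(D)$
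by~\eqref{onD}. Lemma~\ref{gluelem}(a) now shows that
$\partial_sF_{kl}=F_{k,l+1}$ on $[0,1]^2$ whenever $k+l<r$. By symmetry,
$\partial_tF_{kl}=F_{k+1,l}$. So all partial derivatives of $F$ of orders
between $1$ and $r$ exist and are continuous.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{mainthm}.]
If a $C^1$ map has rank two at some point, its image contains a piece of a
surface, and so it does not lie in a set of finite length. This gives
(i)$\implies$(ii). For (ii)$\implies$(iii)$\implies$(iv), apply
Theorem~\ref{known}(a) to $f\circ\eta$ and $g\circ\eta$, noting that a thin
homotopy $H$ between $f$ and $g$ gives the thin homotopy $H(\eta(s),\eta(t))$
between these paths. The assertion about signatures is
Theorem~\ref{known}(b).
\par
To prove (iv)$\implies$(i), embed $M$ in some $\R^d$. First let $f$ be a
tree-like $C^r$ loop, and let $S=f([0,1])$. Take a lift from
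Lemma~\ref{treelem}, the homeomorphism $h$ from Lemma~\ref{slowlem}, and the
map $F$ given by Lemma~\ref{squarelem} for $q=p\circ h$. By
Lemma~\ref{slowlem}, $f\sim f\circ h=\vp\circ q$. Since $q(0)=q(1)=o$, the map
\[
(s,t)\mapsto F\big(t,(1-s)t\big)
\]
is a $C^r$ homotopy with fixed endpoints and with values in $\vp(T)=S$, which
joins $\vp\circ q$ to the constant loop. Thus $f$ has a $C^r$ contraction
within its own image.
\par
In the general case let $S=f([0,1])\cup g([0,1])$ and
$\eta_0(t)=\eta(3t-1)$. Let $u$ be the $C^r$ path which runs through
$f\circ\eta_0$, the reverse of $g\circ\eta_0$, and $g\circ\eta_0$ on the three
thirds of $[0,1]$. Its restrictions to $[0,2/3]$ and to $[1/3,1]$ are tree-like
loops which are constant near their ends. By the previous paragraph
and~\eqref{sit}, either of them can be contracted in $S$ by a $C^r$ homotopy
that is constant near these ends, while the rest of $u$ is kept fixed. The two
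resulting paths are $t\mapsto g(\eta_0(3t-2))$ and $t\mapsto f(\eta_0(3t))$.
Hence $g\sim u\sim f$, which is~(i).
\par
Suppose that $M=\R^d$ and $r<\infty$, and consider again a tree-like loop $f$.
Now $n(I)=r$ for all $I$, so the family $\mcL$ is tame with $A_k=3$.
Consequently the constants in~\eqref{arc}, and all constants in the proofs of
Lemmata~\ref{slowlem} and~\ref{squarelem}, depend only on $r$ and $d$. Since
$\delta_k(I)\leq C\|f\|_r$, estimate~\eqref{Hbound} gives
$\|H\|_r\leq C\|f\|_r$ for the homotopy of Lemma~\ref{slowlem}, and
\eqref{time}, \eqref{Fbound} and~\eqref{mixed} give $\|F\|_r\leq C\|f\|_r$. The
other operations above are finitely many concatenations and compositions with
fixed smooth maps. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{redthm}.]
Lebesgue equivalent paths have the same signature, so (ii)$\implies$(i). For
the converse we may assume that $f$ itself is $C^r$, and that the length $\ell$
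of $f^*$ is positive. By Theorem~\ref{known}(b), Lemma~\ref{treelem} applies to
$f*\overline{f^*}$. It gives a lift $(T,\vp,p)$ of $f$, and an
$\ell$-Lipschitz path $p^*:[0,1]\to T$ from $o$ to $z=p(1)$ with
$f^*=\vp\circ p^*$. For $0\leq u\leq|z|$, let $c(u)$ be the value of $\vp$ at
the point of $[o,z]$ of height $u$. The loop $f*\bar c$ is tree-like, so the
minimality of $f^*$ gives $\ell\leq|z|$. It follows that $\ell=|z|$, that $p^*$
runs through $[o,z]$ with constant speed, and that $f^*(t)=c(\ell t)$.
\par
Let $q=p\circ h$ be the slow path from Lemma~\ref{slowlem}, with its set $D$,
and put
\[
\beta(t)=\max_{0\leq s\leq t}|q(s)\wedge z|.
\]
This is a continuous non-decreasing map of $[0,1]$ onto $[0,\ell]$. On an
interval $J$ contiguous to $D$, the function
$|q(s)\wedge z|=\min(|q(s)|,|y_J\wedge z|)$ is monotone. So for $t\in D$ the
maximum is attained at a point of $D$, and the compact set $K=\beta(D)$ is
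null. The intervals contiguous to $K$ are those sets $\beta(J)$ that are not
singletons. For such $J$ we have $\beta(J)\subset[\,|x_J|,|y_J\wedge z|\,]$.
Hence
\[
|\beta(J)|\leq\ell_J,\qquad c(u)=c_J(u-|x_J|)\quad\text{for }u\in\beta(J).
\]
\par
Let $\sigma\in(0,1]$ be the sum of the lengths of these intervals $J$.
Integrating the function equal to $|J|/(\sigma|\beta(J)|)$ on each $\beta(J)$,
we get an increasing homeomorphism $\kappa:[0,\ell]\to[0,1]$ with
$|\kappa(\beta(J))|\geq|J|$. Let $\theta=\kappa^{-1}$ on $\kappa(K)$, and let
$\theta$ map each $\kappa(\beta(J))$ increasingly onto $\beta(J)$ by an
affinely rescaled copy of $\eta|_{[0,1]}$. Then $\theta$ is an increasing
homeomorphism of $[0,1]$ onto $[0,\ell]$. For $1\leq k\leq r$, the $k$-th
derivative of $c\circ\theta$ on $\kappa(\beta(J))$ vanishes at the ends and is
bounded by $C_k\ell_J|J|^{-k}$. These bounds tend to zero, and $c(K)$ is null.
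By Lemma~\ref{gluelem}(b), the path $c\circ\theta=f^*\circ(\theta/\ell)$
is~$C^r$.
\end{proof}

Our last example shows why the proof must avoid stopping at all branch points.
By a branch point of a set we mean a common end of three otherwise disjoint
arcs in it.

\begin{example}\label{comb}
Let $2\leq r<\infty$. There is a tree-like $C^r$ loop $f$ in $\R^2$ such that
no $C^r$ loop Lebesgue equivalent to $f$ has zero derivative at all times when
it visits a branch point of $f([0,1])$.
\end{example}

\begin{proof}
For $n\geq1$ put $N=16^n$ and $w=(4^nN)^{-r}$. Consider the comb with base
$[0,w]\times\{0\}$ and teeth $\{jw/N\}\times[0,w/N]$, $j=1,\dots,N$. On
$[1-2^{1-n},1-2^{-n}]$ let $f$ start at the origin, pass along the base while
going up and down each tooth, and then run over the whole base $N+1$ more
times, ending at the origin. These are $4N+1$ straight moves. Give them equal
times, and parametrize each by a rescaled copy of~$\eta$. Put $f(1)=0$. At the
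$n$-th stage the derivatives of orders $1,\dots,r$ are at most
$Cw(2^nN)^r=C2^{-nr}$, so $f$ is $C^r$ by Lemma~\ref{gluelem}(b). It factors
through the wedge of disjoint copies of the combs, and thus it is tree-like.
\par
Suppose that a $C^r$ loop Lebesgue equivalent to $f$ stops at all branch
points, and let $u$ be its first coordinate. Each run over the whole base
contains $\lfloor(N-2)/r\rfloor$ non-overlapping time intervals $Q$ on which
$u'$ has at least $r+1$ zeros and $u$ changes by $rw/N$. By Rolle's theorem,
$rw/N\leq\|u\|_r|Q|^r$. Hence there is $c>0$ such that, for large $n$, the
$n$-th stage lasts at least
\[
cN^2(w/N)^{1/r}=c\,4^{-n}N^{1-1/r}\geq c.
\]
This is impossible, since the durations of the stages add up to $1$.
\end{proof}

\end{document}
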